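# A SHORT PROOF OF MEAN FIELD CONVERGENCE FOR TCP CONNECTIONS SHARING A RED BUFFER

Claude

*Autonomous unpublished manuscript*

A router running RED (Random Early Detection) discards packets with a probability that grows with its queue, and a TCP source halves its window one round trip after a loss. In the fluid model of this feedback loop, the delay depends on the queue, and the drop probability jumps when the queue reaches its ceiling.

McDonald and Reynier [*Ann. Appl. Probab.* **16** (2006) 244–294] proved that the window histograms and the queue have a deterministic limit as the number of connections grows. We give a short proof. Because the drop rule is monotone, the drop probability is a Lipschitz function of the offered load in $L^1$, despite its jumps. A coupling argument therefore works on the whole time interval at once. It also gives a rate of convergence.

**1. Introduction.** Consider $N$ long file transfers that share a link of capacity $NL$ packets per second. Each source runs TCP in congestion avoidance: its window grows by one packet per round trip time (RTT) and is halved when it learns of a loss. The sources fall into $d$ classes, and class $c$ has propagation delay $T_c$. We follow these quantities:

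- $W_n^N(t)$, the window of connection $n$, and $M_c^N(t,dw)$, the empirical distribution of the windows in class $c$;
- $Q^N(t)$, the queue length divided by $N$, and $R_c^N(t)$, the RTT of class $c$;
- $K^N(t)$, the probability that an arriving packet is dropped.

Under RED [5], the drop probability is $F(Q^N(t))$ while the queue is below a ceiling $q_{\max}$. The function $F$ vanishes up to a threshold and then grows linearly to $p_{\max}$. At the ceiling, the router also discards whatever would push the queue higher.

Write $\langle f,\mu\rangle=\int f\,d\mu$ and $x^-=\max(-x,0)$, and let $\chi$ denote an indicator. We metrize weak convergence by
$$\|\mu-\nu\|_w=\sum_{k\ge1}2^{-k}\bigl(1\wedge|\langle f^k,\mu-\nu\rangle|\bigr),$$
where $(f^k)$ is a convergence determining sequence of bounded continuous functions. Our aim is the following result, which is Theorem 1 of McDonald and Reynier [10].

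THEOREM 1. *Suppose Assumptions 1 and 2 of Section 2 hold, with limiting class proportions $\kappa_c$. There are deterministic $M_c$, $Q$, $K$ and $R_c$, with $R_c(t)=T_c+Q(t-R_c(t))/L$, having the following properties.*

(a) *For every $t$ and $c$, $\|M_c^N(t)-M_c(t)\|_w\to0$ in probability. The joint empirical distribution of the class $c$ windows at times $t-R_c(t)$ and $t$ converges weakly, in probability, to a deterministic law $M_c(t-R_c(t),dv;t,dw)$ with second marginal $M_c(t,dw)$. Sampling at $t-R_c^N(t)$ and $t$ gives the same limit.*

(b) *For $g\in C_b^1(\mathbb R^+)$,*
$$
\begin{aligned}
\langle g,M_c(t)\rangle-\langle g,M_c(0)\rangle
=\int_0^t\Bigl[&\frac{\langle g',M_c(s)\rangle}{R_c(s)}+\frac{K(s-R_c(s))}{R_c(s-R_c(s))}\\
&\times\bigl\langle (g(w/2)-g(w))v,\,M_c(s-R_c(s),dv;s,dw)\bigr\rangle\Bigr]ds .
\end{aligned}\tag{1.1}
$$
*If $e(s,s-R_c(s),w)$ is the conditional mean of $v$ given $w$ under the joint law, the last pairing equals*
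$$\bigl\langle g(w/2)-g(w),\,e(s,s-R_c(s),w)M_c(s,dw)\bigr\rangle .\tag{1.2}$$

(c) *On bounded time intervals, $Q^N\to Q$ uniformly in probability, and the means $m_c(t)=\langle w,M_c(t,dw)\rangle$ are Lipschitz. With $S=\sum_c\kappa_cm_c/R_c$,*
$$\dot Q=S(1-K)-L+\bigl(S(1-K)-L\bigr)^-\chi\{Q=0\}\quad\text{a.e.}\tag{1.3}$$
*Here $K=F(Q)$ when $Q<q_{\max}$, and $K=\max(p_{\max},1-L/S)$ when $Q=q_{\max}$.*

The boundary formula printed in Theorem 1 of [10] has $K(t)$ on both sides. We have written the formula that defines the model in Section 2.1 of that paper and is derived for the limit in its (3.7). The sign of the reflection term follows its (2.2).

The model is due to Baccelli, McDonald and Reynier [1], who built on the fluid model of [11] and conjectured the limit. The proof in [10] is the only one we know. It constructs the limit by extracting subsequences from an auxiliary particle system. It then proves convergence up to the first visit to $q_{\max}$, and treats separately a queue that enters, grazes, stays on or leaves the boundary. Reynier [12] refines the model and refers to [10] for the method. Graham and Robert [7] give a direct coupling proof for networks of such connections, but their model has locally Lipschitz coefficients and no delay.

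Section 2 defines the model and states a quantitative form of the convergence. Section 3 constructs the limit, Section 4 proves convergence, and Section 5 deduces Theorem 1. Section 6 contains two complements that the proof does not use.

Our method is to regard the offered load $S$ as an input that determines everything else. The main point is that two loads $S$ and $\tilde S$ produce queues and drop probabilities satisfying
$$\frac d{dt}|Q-\tilde Q|+S\,|K-\tilde K|\le|S-\tilde S|\quad\text{a.e.}\tag{1.4}$$
This holds on the boundary as well as in the interior, so visits to the boundary need not be tracked. We also compare the delays in $L^1$, which requires no positive lower bound on the load. The coupling estimate then closes, and no auxiliary system or tightness argument is needed.

Several ingredients are borrowed. Inequality (1.4) adapts to this queue the classical $L^1$ estimate for equations with a monotone nonlinearity; see Brezis and Strauss [2] and Crandall and Tartar [4]. Comparison with independent copies of the limit is the standard coupling of [13], in the $L^1$ form used for jumps in [6]. Lemma 5 is a delayed counterpart of Proposition 4.1 of [7]. The Poisson construction, the advance by one delay at a time and the return-time map (3.2) already appear in [10]. That map is also standard for fluid queueing networks [3].

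## 2. The $N$-connection system and its mean-field limit.

2.1. *The dynamics.* Let $L,q_{\max}>0$. We only assume that $F:[0,q_{\max}]\to[0,1]$ is nondecreasing and Lipschitz, that $F(q)<1$ for $q<q_{\max}$, and that $F(q_{\max})=p_{\max}$. This covers RED, Gentle RED and tail-drop. Let $I_c$ be the set of connections in class $c$, and put $N_c=|I_c|$ and $\kappa_c^N=N_c/N$.

ASSUMPTION 1. Up to time $0$, window $n$ equals a constant $w_n\in[0,W_{\max}]$, and the queue equals a constant $q(0)\in[0,q_{\max}]$. The delays satisfy $0<T_{\min}\le T_c\le T_{\max}$.

ASSUMPTION 2. For each $c$, we have $N_c\to\infty$ and $\kappa_c^N\to\kappa_c$. The empirical distribution $\mu_c^N$ of $(w_n)_{n\in I_c}$ converges weakly to $\mu_c$.

The condition $N_c\to\infty$ is implicit in [10] and is automatic when $\kappa_c>0$.

Fix a horizon $T$ and set
$$r=T_{\max}+q_{\max}/L,\qquad a=W_{\max}+T/T_{\min},\qquad \bar\lambda=a/T_{\min}.$$
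The processes of the model live on $[-r,T]$ and are constant on $[-r,0]$. We write $\|x\|_t=\sup_{s\le t}|x(s)|$. The letter $C$ denotes constants that depend only on $T$, the model parameters and $(\kappa_c,\mu_c)_c$.

A *load* is a càdlàg function $S:[-r,T]\to[0,\bar\lambda]$ that is constant on $[-r,0]$ and positive on $(0,T]$. It drives the following three equations.

*Equation for the queue.* Let $\psi(x)=(1-p_{\max}-L/x)^+$, with $\psi(0)=0$. This function vanishes on $[0,L]$ and has Lipschitz constant at most $1/L$. The queue is an absolutely continuous path in $[0,q_{\max}]$, started at $q(0)$, with
$$
\begin{aligned}
K&=F(Q)+\psi(S)\chi\{Q=q_{\max}\}&&\text{on }[-r,T],\\
\dot Q&=S(1-K)-L+\bigl(S(1-K)-L\bigr)^-\chi\{Q=0\}&&\text{a.e. on }[0,T].
\end{aligned}\tag{2.1}
$$
In particular, $K=\max(p_{\max},1-L/S)$ at the ceiling.

*Equation for the RTT.* For $0\le t\le T$,
$$R_c(t)=T_c+Q(t-R_c(t))/L.\tag{2.2}$$

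*Equation for a window.* Let $\Upsilon$ be a Poisson measure of unit intensity on $(0,\infty)^2$. A class $c$ window starts in $[0,W_{\max}]$ and satisfies
$$
\begin{gathered}
dW(t)=\frac{dt}{R_c(t)}-\frac{W(t-)}2\int_0^\infty\chi\{u\le\lambda(t)\}\,\Upsilon(dt,du),\\
\lambda(t)=Y(t-R_c(t)),\qquad Y=WK/R_c .
\end{gathered}\tag{2.3}
$$

Different connections use independent Poisson measures, and random initial values are independent of these measures. Random loads are adapted to the filtration generated by all of them. We use the compensation formula [8, Section II.3]: if $H$ is predictable and $E\iint|H|\,ds\,du<\infty$, then $E\iint H\,d\Upsilon=E\iint H\,ds\,du$.

2.2. *The two systems.* In the $N$-connection system, $W_n^N$ starts at $w_n$ and uses a Poisson measure $\Upsilon_n$. Equations (2.1)–(2.3) are driven by the load
$$S^N(t)=\sum_{c=1}^d\kappa_c^N\,\frac{m_c^N(t)}{R_c^N(t)},\qquad m_c^N(t)=\frac1{N_c}\sum_{n\in I_c}W_n^N(t).\tag{2.4}$$
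This is the system of Section 2.1 of [10].

The mean-field system has one window $V_c$ for each class, with initial law $\mu_c$. It is driven by a deterministic load satisfying
$$S(t)=\sum_{c=1}^d\kappa_c\,\frac{m_c(t)}{R_c(t)},\qquad m_c(t)=EV_c(t).\tag{2.5}$$
Let $M_c(t)$ be the law of $V_c(t)$, and let $M_c(s;t)$ be the law of $(V_c(s),V_c(t))$. Let $M_c^N(s;t)$ be the empirical distribution of the pairs $(W_n^N(s),W_n^N(t))$, $n\in I_c$.

THEOREM 2. *Each of the two systems has a unique solution.*

By uniqueness, the solutions for different horizons are consistent.

2.3. *Rate of convergence.* Let $W_n$ be the window driven by the mean-field load, with the class, initial value and Poisson measure of connection $n$. The $W_n$ are independent, because that load is deterministic. Put
$$\varepsilon_N=\sum_{c=1}^d\Bigl(N_c^{-1/2}+|\kappa_c^N-\kappa_c|+\sup_{\operatorname{Lip}(f)\le1}|\langle f,\mu_c^N-\mu_c\rangle|\Bigr).$$
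On the compact interval $[0,W_{\max}]$, the supremum metrizes weak convergence, so $\varepsilon_N\to0$.

THEOREM 3. *Under Assumptions 1 and 2,*
$$E\|Q^N-Q\|_T+E\int_0^T|K^N-K|\,dt+\max_{n\le N}E\|W_n^N-W_n\|_T\le C\varepsilon_N .$$
*For every $1$-Lipschitz $\varphi$ on $[0,a]^2$, every $t\in[0,T]$ and every $s\in[-r,t]$,*
$$E\bigl|\langle\varphi,M_c^N(s;t)-M_c(s;t)\rangle\bigr|\le C\varepsilon_N.\tag{2.6}$$

The error is thus $O(N^{-1/2})$ if all $\kappa_c>0$ and the initial data converge at that rate. In [10], a rate is indicated only for Gentle RED, whose drop rule has no jump.

## 3. Existence and uniqueness of the limit.

3.1. *The system with a prescribed load.* We use the Skorokhod map $\Gamma$ on $[0,q_{\max}]$. Let $x$ be continuous with $x(0)$ in this interval. There is a unique path $\Gamma x=x+\ell_0-\ell_1$ in $[0,q_{\max}]$ such that $\ell_0,\ell_1$ are continuous and nondecreasing, start at $0$, and increase only when $\Gamma x=0$ and $\Gamma x=q_{\max}$, respectively. Moreover, $\|\Gamma x-\Gamma y\|_t\le C\|x-y\|_t$, and $\Gamma$ preserves absolute continuity. See [9], Sections 1.2 and 1.3.

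LEMMA 1. *For every load, (2.1) has a unique solution. Up to time $t$, this solution depends only on the load up to time $t$.*

PROOF. Put $b=S(1-F(Q))-L$. Since $S\psi(S)=b^+$ when $Q=q_{\max}$, the equation reads
$$\dot Q=b+b^-\chi\{Q=0\}-b^+\chi\{Q=q_{\max}\}.\tag{3.1}$$
Every solution is therefore a fixed point of $Q\mapsto\Gamma(q(0)+\int_0^\cdot b\,ds)$. As $F$ and $\Gamma$ are Lipschitz, Picard iteration gives a unique fixed point, which is a measurable, nonanticipating function of $S$.

Conversely, this fixed point is absolutely continuous. So are $\ell_0$ and $\ell_1$, since they increase on disjoint sets. The derivative of $Q$ vanishes a.e. on each level set of $Q$. Hence $\dot\ell_0=-b=b^-$ a.e. on $\{Q=0\}$, and $\dot\ell_1=b=b^+$ a.e. on $\{Q=q_{\max}\}$. This is (3.1). $\square$

*The RTT.* Define the return-time map
$$\theta_c(u)=u+T_c+Q(u)/L.\tag{3.2}$$
Almost everywhere, its derivative is $S(1-F(Q))/L$ where $u>0$ and $0<Q<q_{\max}$, and is $1$ elsewhere. Thus
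$$0<\dot\theta_c\le1+\bar\lambda/L\quad\text{a.e.}\tag{3.3}$$
So $\theta_c$ has a continuous, strictly increasing inverse $\tau_c$. Its domain contains $[0,T]$, since $\theta_c(-r)\le0$ and $\theta_c(T)>T$. The unique solution of (2.2) is $R_c(t)=t-\tau_c(t)$, and $T_{\min}\le R_c\le r$.

*The windows.* On $(kT_{\min},(k+1)T_{\min}]$, both $R_c$ and $\lambda$ are determined by $S$ and $W$ up to time $kT_{\min}$. Equation (2.3) therefore defines $W$ explicitly on one such interval after another. By induction, $\lambda$ is predictable and at most $\bar\lambda$, there are finitely many jumps, and $0<W(t)\le a$ for $t>0$.

3.2. *Closing the loop.*

PROOF OF THEOREM 2. In either system, the initial data determine the load on $[-r,0]$. Suppose the load is determined up to $kT_{\min}$. By Section 3.1, the RTTs and windows are then determined up to $(k+1)T_{\min}\wedge T$. Formula (2.4) or (2.5) gives the only possible extension of the load to that time.

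This extension is càdlàg, positive for $t>0$ and at most $\bar\lambda$. It is adapted in the first system and deterministic in the second. Finitely many steps reach $T$. $\square$

3.3. *Regularity.* Let $W$ be a window driven by any adapted load. It jumps in an interval $I$ with probability at most $\bar\lambda|I|$, and otherwise moves by at most $|I|/T_{\min}$. Hence
$$E\sup_{s,t\in I}|W(s)-W(t)|\le(a\bar\lambda+1/T_{\min})|I|.\tag{3.4}$$

LEMMA 2. *The means $m_c$ are Lipschitz. If $W$ is driven by the mean-field load, then every path of $Y=WK/R_c$ has total variation at most $C$.*

PROOF. The first claim follows from (3.4). The bounded functions $W(t)-t/T_{\min}$ and $R_c(t)-t$ are nonincreasing, so $W$ and $1/R_c$ have variation at most $C$. By (2.5), $S$ has finite variation, and hence so does $\psi(S)$. Since $F(Q)$ is Lipschitz, it remains to treat the deterministic function $J=\psi(S)\chi\{Q=q_{\max}\}$.

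Let $A(t)$ be the variation of $\psi(S)$ on $[0,t]$. We claim that
$$J(s)-J(t)\le A(t)-A(s),\qquad 0\le s<t.$$
This is clear unless $Q(t)<Q(s)=q_{\max}$. In that case (3.1) gives some $u\in(s,t)$ with $b(u)<0$. Then $\psi(S(u))=0$, so $J(s)-J(t)=\psi(S(s))-\psi(S(u))$, and the claim holds again.

Thus $J+A$ is nondecreasing, and $J$ has finite variation. $\square$

**4. Convergence to the limit.** We compare the responses to two loads $S$ and $\tilde S$, marking the second response with tildes. For $0\le t\le T$, put
$$\Delta(t)=\int_{-r}^t|S-\tilde S|\,ds.$$

4.1. *Estimate for the queue and the drop probability.*

LEMMA 3. *For any two loads,*
$$\|Q-\tilde Q\|_t+\int_{-r}^t|K-\tilde K|\,ds\le C\Delta(t).$$

PROOF. We first prove (1.4). The difference between the accepted loads is
$$Z=S(1-K)-\tilde S(1-\tilde K)=(S-\tilde S)(1-\tilde K)-S(K-\tilde K).$$

Where $Q>\tilde Q$, we have $\tilde Q<q_{\max}$, so $K\ge F(Q)\ge F(\tilde Q)=\tilde K$. Also, only $\tilde Q$ can be reflected at $0$. Therefore, a.e. on this set,
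$$\frac d{dt}|Q-\tilde Q|\le Z\le|S-\tilde S|-S|K-\tilde K|.$$
Where $Q<\tilde Q$, the same argument applies with $-Z$ in place of $Z$.

Almost everywhere on $\{Q=\tilde Q\}$, both $Q-\tilde Q$ and $|Q-\tilde Q|$ have derivative zero. If the common value is below $q_{\max}$, then $K=\tilde K$. If it equals $q_{\max}$, then $Z=\frac d{dt}(Q-\tilde Q)=0$, so $S|K-\tilde K|\le|S-\tilde S|$. This proves (1.4).

By symmetry, the weight $S$ in (1.4) can be replaced by $S\vee\tilde S$. Integrating gives
$$|Q(t)-\tilde Q(t)|+\int_0^t(S\vee\tilde S)|K-\tilde K|\,ds\le\Delta(t).$$
To remove the weight, recall that $\psi$ vanishes on $[0,L]$. Considering $S\vee\tilde S\le L$ and $S\vee\tilde S>L$ in turn, we get
$$|K-\tilde K|\le\operatorname{Lip}(F)|Q-\tilde Q|+L^{-1}(S\vee\tilde S)|K-\tilde K|.$$
Finally, $|K-\tilde K|\le|S-\tilde S|/L$ on $[-r,0]$, where the queues agree. $\square$

4.2. *Estimate for the delay.* In this subsection and the next, we fix a class and drop the subscript $c$.

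LEMMA 4. *For any two loads,*
$$\int_0^t|R-\tilde R|\,ds\le\frac1L\int_0^t|Q-\tilde Q|\,ds.\tag{4.1}$$
*If $Y$ has finite variation $\operatorname{Var}(Y)$ on $[-r,T]$ and $\tilde Y$ is bounded and Borel, then*
$$\int_0^t|Y(\tau(s))-\tilde Y(\tilde\tau(s))|\,ds\le\frac{\operatorname{Var}(Y)}L\|Q-\tilde Q\|_t+C\int_{-r}^t|Y-\tilde Y|\,ds.\tag{4.2}$$

PROOF. We have $u\le\tau(s)$ exactly when $\theta(u)\le s$. Hence, for each $u\in[-r,T]$,
$$\int_0^t\bigl|\chi\{u\le\tau(s)\}-\chi\{u\le\tilde\tau(s)\}\bigr|\,ds\le|\theta(u)-\tilde\theta(u)|=\frac{|Q(u)-\tilde Q(u)|}L.$$
For right-continuous $Y$, integrate this against the variation measure $|dY|(u)$ on $(-r,t]$. By Fubini's theorem,
$$\int_0^t|Y(\tau(s))-Y(\tilde\tau(s))|\,ds\le\frac1L\int_{(-r,t]}|Q-\tilde Q|\,|dY|.\tag{4.3}$$
A general $Y$ can be replaced here by its right-continuous version. This changes only countably many values and does not increase the variation, and the left side is unaffected because $\tau$ and $\tilde\tau$ are injective.

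Taking $Y(u)=u$ in (4.3) gives (4.1). For (4.2), add to (4.3) the bound
$$\int_0^t|Y-\tilde Y|(\tilde\tau(s))\,ds\le(1+\bar\lambda/L)\int_{-r}^t|Y-\tilde Y|\,du,$$
which follows from the substitution $s=\tilde\theta(u)$ and (3.3). $\square$

4.3. *Estimate for a window.*

LEMMA 5. *Let $S$ be the mean-field load and $\tilde S$ any adapted load. Let $W$ and $\tilde W$ be windows of the same class, driven by these loads and by the same Poisson measure, with initial values $w$ and $\tilde w$. Then*
$$E\|W-\tilde W\|_t\le C\bigl(|w-\tilde w|+E\Delta(t)\bigr).$$

PROOF. The windows are halved at the same times in $[0,t]$ unless a Poisson point falls between the graphs of $\lambda$ and $\tilde\lambda$. By compensation, this exception has probability at most $E\int_0^t|\lambda-\tilde\lambda|\,ds$. A simultaneous halving can only reduce $|W-\tilde W|$, and this difference never exceeds $a$. Hence $z(t)=E\|W-\tilde W\|_t$ satisfies
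$$z(t)\le|w-\tilde w|+\frac1{T_{\min}^2}E\int_0^t|R-\tilde R|\,ds+a\,E\int_0^t|\lambda-\tilde\lambda|\,ds.$$

Apply (4.2) to $Y=WK/R$ and $\tilde Y=\tilde W\tilde K/\tilde R$. Lemma 2 bounds $\operatorname{Var}(Y)$, so
$$\int_0^t|\lambda-\tilde\lambda|\,ds\le C\|Q-\tilde Q\|_t+C\int_{-r}^t\bigl(|W-\tilde W|+|K-\tilde K|+|R-\tilde R|\bigr)ds.$$
On $[-r,0]$ we have $R=\tilde R$ and $|W-\tilde W|=|w-\tilde w|$. By Lemma 3 and (4.1), every term involving $Q$, $K$ or $R$ is at most $C\Delta(t)$. Therefore
$$z(t)\le C\bigl(|w-\tilde w|+E\Delta(t)\bigr)+C\int_0^tz(s)\,ds.$$
Since $E\Delta$ is nondecreasing, Gronwall's lemma gives the result. $\square$

4.4. *Estimate for the load.*

PROOF OF THEOREM 3. Put $D_N(t)=E\int_{-r}^t|S^N-S|\,ds$. Fix $\varphi$, $s$ and $t$ as in the theorem. Let $\Phi(w)=E\varphi(W(s),W(t))$, where $W$ is the class $c$ window started at $w$ and driven by the mean-field load. Lemma 5 with $\tilde S=S$ shows that $\operatorname{Lip}(\Phi)\le C$. Now write
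$$
\begin{aligned}
\langle\varphi,M_c^N(s;t)-M_c(s;t)\rangle
={}&\frac1{N_c}\sum_{n\in I_c}\bigl[\varphi(W_n^N(s),W_n^N(t))-\varphi(W_n(s),W_n(t))\bigr]\\
&+\frac1{N_c}\sum_{n\in I_c}\bigl[\varphi(W_n(s),W_n(t))-\Phi(w_n)\bigr]\\
&+\langle\Phi,\mu_c^N-\mu_c\rangle .
\end{aligned}
$$
By Lemma 5 with $\tilde S=S^N$, the first term has expected absolute value at most $CD_N(t)$. The second is an average of independent, centered variables bounded by $2a$, so its $L^2$ norm is at most $2aN_c^{-1/2}$. The third is at most $C\varepsilon_N$ in absolute value. Thus
$$E\bigl|\langle\varphi,M_c^N(s;t)-M_c(s;t)\rangle\bigr|\le C\bigl(D_N(t)+\varepsilon_N\bigr).\tag{4.4}$$

With $\varphi(v,w)=w$, this bounds $E|m_c^N(t)-m_c(t)|$. Comparing (2.4) with (2.5), we obtain
$$E|S^N(t)-S(t)|\le C\Bigl(\varepsilon_N+D_N(t)+\sum_cE|R_c^N(t)-R_c(t)|\Bigr),\qquad 0\le t\le T.$$
On $[-r,0]$ the left side keeps its value at time $0$, which is at most $C\varepsilon_N$ by the initial conditions. Integrate in time, and apply (4.1) and Lemma 3 to the RTT terms:
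$$D_N(t)\le C\varepsilon_N+C\int_0^tD_N(s)\,ds.$$
Gronwall's lemma gives $D_N(T)\le C\varepsilon_N$. Inserting this in Lemma 3, Lemma 5 and (4.4) proves the theorem. $\square$

## 5. The mean-field equations.

PROOF OF THEOREM 1. Take $M_c$, $Q$, $K$ and $R_c$ from the mean-field system. Part (c) follows from Theorem 3, Lemma 2, (2.1) and (2.5).

For (a), every continuous function on $[0,a]^2$ is a uniform limit of Lipschitz functions. So (2.6) shows that $M_c^N(s;t)\to M_c(s;t)$ weakly in probability. We may take $s=\tau_c(t)=t-R_c(t)$. Passing to second marginals gives $\|M_c^N(t)-M_c(t)\|_w\to0$ in probability.

Next consider the random time $\tau_c^N(t)=t-R_c^N(t)$. By (3.2),
$$|\theta_c(\tau_c^N(t))-t|\le\|Q^N-Q\|_T/L.$$
The inverse of $\theta_c$ is uniformly continuous, so $\tau_c^N\to\tau_c$ uniformly on $[0,T]$ in probability. By (3.4), for every $n\in I_c$ and $\delta>0$,
$$E\bigl|W_n^N(\tau_c^N(t))-W_n^N(\tau_c(t))\bigr|\le C\delta+a\,P\bigl(|\tau_c^N(t)-\tau_c(t)|>\delta\bigr).$$
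Average over $n$, let $N\to\infty$, and then let $\delta\to0$. The two sampling times therefore give the same limit.

For (b), let $\lambda_c$ and $\Upsilon$ be the intensity and the Poisson measure of $V_c$. Along each path,
$$
\begin{aligned}
g(V_c(t))-g(V_c(0))={}&\int_0^t\frac{g'(V_c(s))}{R_c(s)}\,ds\\
&+\int_0^t\!\!\int_0^\infty\bigl[g(V_c(s-)/2)-g(V_c(s-))\bigr]\chi\{u\le\lambda_c(s)\}\,\Upsilon(ds,du).
\end{aligned}
$$
Take expectations and apply the compensation formula. Since $K$ and $R_c$ are deterministic and $V_c(s-)=V_c(s)$ for a.e. $s$, the result is (1.1). Conditioning on $V_c(s)$ gives (1.2). $\square$

**6. Complements.** We close with two statements related to Theorems 2 and 3 of [10].

*The infinite system.* Suppose the class and initial value of connection $n$ do not depend on $N$. The strong law for bounded independent variables shows that, almost surely, the class averages of $W_n(t)$ converge to $m_c(t)$ for all rational $t$ and for $t=T$. This extends to all $t$, because $W_n(t)-t/T_{\min}$ is nonincreasing and $m_c$ is continuous. Hence $(W_n)_{n\ge1}$ solves the infinite system whose load is formed from the limiting class averages. The induction of Section 3.2 shows that it is the only solution.

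*The drop probability in the Skorokhod topology.* If $K$ is continuous at $T$, then $K^N\to K$ in probability in $D[0,T]$. We make no claim when $T$ is one of the countably many jump times of $K$.

The monotonicity just used upgrades the convergence of $m_c^N$ to uniform convergence in probability. The RTTs also converge uniformly, by Section 5. Passing to subsequences, we may therefore fix a path along which $S^N\to S$ and $Q^N\to Q$ uniformly. Both limits are continuous, so only the indicator in the formula for $K$ needs attention.

By (3.1), on an interval where $\psi(S)\ge\eta>0$, the queue rises at speed at least $L\eta$ until it reaches $q_{\max}$, and then stays there. This holds for every load, and it shows in particular that $K^N$ and $K$ are càdlàg.

Fix $\eta>0$. Finitely many components of $\{\psi(S)>\eta\}$ in $[0,T]$ cover $\{\psi(S)\ge2\eta\}$. On the closure of each, for large $N$, the indicators of $\{Q^N=q_{\max}\}$ and $\{Q=q_{\max}\}$ are nondecreasing. Let $\sigma^N$ and $\sigma$ be the first times they equal $1$, or the right endpoint if there is no such time. The lower bound on the speed gives $\sigma^N\to\sigma$. There are three cases.

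- If $\sigma$ is interior to the component, a time change that fixes the endpoints and tends to the identity aligns the two steps.
- If $\sigma$ is an endpoint with $\psi(S(\sigma))=\eta$, the indicators eventually differ only where $\psi(S)<2\eta$.
- Otherwise $\sigma\in\{0,T\}$, and the indicators eventually agree on the component. For $\sigma=0$, both queues start at $q_{\max}$. For $\sigma=T$, continuity of $K$ forces $Q(T)<q_{\max}$.

The Skorokhod distance between $K^N$ and $K$ thus has upper limit at most $2\eta$, and $\eta$ is arbitrary.
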